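\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\sh}{\mathrm{sh}}

\newtheorem*{claim}{Claim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{exa}[thm]{Example}

\title{Liftings of homomorphisms beyond Banach-representable ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ideal $\mc J$ on $\om$ has the Radon--Nikodym property if every homomorphism $\mc P(\om)\to\mc P(\om)/\mc J$ with a Baire measurable lifting is induced by a function from $\om$ to $\om$. By Farah's lifting theorem, every ideal representable in a Banach space has this property. Some analytic P-ideals do not have it.

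We prove two theorems: (1) Every analytic P-ideal is Rudin--Blass reducible to an analytic P-ideal with the Radon--Nikodym property. (2) The same holds in each of the classes of $F_\sigma$, Borel, and analytic ideals.

Thus the converse of Farah's theorem is false. There is even an analytic P-ideal with the Radon--Nikodym property which is contained in no Banach-representable ideal. The averaging used in earlier lifting theorems is replaced by a list decoding theorem for Boolean homomorphisms, which rests on additive combinatorics and on Lov\'asz's theorem on Kneser graphs.
\end{abstract}

\maketitle

\section{Introduction}

An ideal $\mc I$ on $\om$ is \emph{representable} in a Banach space, or in a Polish Abelian group, if there is a sequence $(x_n)_{n\in\om}$ in it such that
\[ A\in\mc I\iff\sum_{n\in A}x_n\ \text{ converges unconditionally.}\]
Borodulin-Nadzieja, Farkas, and Plebanek \cite{BFP} proved that Polish Abelian groups represent exactly the analytic P-ideals, and that Banach spaces represent exactly the \emph{non-pathological} ones.

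The second class had been isolated earlier for an algebraic reason. An ideal $\mc J$ has the \emph{Radon--Nikodym property} if every Boolean homomorphism $\mc P(\om)\to\mc P(\om)/\mc J$ which has a Baire measurable lifting also has a lifting of the form
\[ a\mapsto h^{-1}[a],\qquad h\colon\om\to\om .\]
Answering a question of Todorcevic, Farah showed that all non-pathological analytic P-ideals have this property and that some pathological ones do not (see \cite{F98} and \cite[Chapter 1]{F00}). This is the ZFC half of the rigidity theory of analytic quotients: forcing axioms provide continuous liftings of isomorphisms, and the Radon--Nikodym property turns them into maps on the integers (see \cite{Biba,Corona}).

Kanovei and Reeken \cite{KR} extended Farah's theorem to all ideals with the \emph{Fubini property}, which is what his averaging argument needs. For analytic P-ideals this property is equivalent to non-pathology (see \cite{Hr}). So for these ideals the known picture is
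\[ \text{Banach-representable}\iff\text{non-pathological}\iff\text{Fubini}\]
and each of these implies the Radon--Nikodym property. Lifting theorems are known for some other particular ideals, such as the ideal of nowhere dense subsets of $\mathbb Q$ (see \cite{Biba}). As far as we know, none was known for any pathological analytic P-ideal. This leaves two \textbf{basic questions}: Does the Radon--Nikodym property characterize Banach-representability among analytic P-ideals? If not, does it at least limit how pathological an ideal can be?

We answer both negatively. Our main result is the following.
\begin{quote}\itshape
Let $\Gamma$ be the class of analytic P-ideals, of $F_\sigma$ ideals, of Borel ideals, or of analytic ideals. Every $\mc I\in\Gamma$ is Rudin--Blass reducible to some $\mc J\in\Gamma$ with the Radon--Nikodym property.
\end{quote}
In particular, every analytic quotient embeds into one with the lifting property. The reduction is given by one finite-to-one map, which depends neither on $\mc I$ nor on $\Gamma$.

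In Section \ref{prelim} we fix the notation, quote two combinatorial theorems, and show that a lifting can be chosen with uniformly small errors.

Section \ref{lists} is the core of the paper. It is not hard to extend an ideal so that one given homomorphism becomes induced by a map. The difficulty is that the extension has new homomorphisms of its own. We overcome it by showing that, wherever a map $\mc P(\om)\to\mc P(W)$ passes boundedly many tests, it agrees with a member of a short list of homomorphisms. The length of the list does not depend on $W$.

In Section \ref{forest} we build a forest whose branching leaves room for choosing an entry of such a list. Reading this forest from the leaves, we obtain the result on P-ideals (Section \ref{Pideals}). Reading it from the roots, we obtain the other three cases (Section \ref{analytic}).

In Section \ref{banach} we draw the consequences for representability in Banach spaces, and Section \ref{questions} contains some open questions.

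\section{Preliminaries}\label{prelim}

Ideals live on countably infinite sets, are proper, and contain all finite sets. We write $\mc I\le_{\mathrm{RB}}\mc J$ if there is a finite-to-one map $\pi$ such that $A\in\mc I$ iff $\pi^{-1}[A]\in\mc J$. By Solecki's theorem \cite{So99}, the analytic P-ideals are exactly the ideals
\[ \Exh(\varphi)=\big\{A:\inf\{\varphi(A\setminus C):C\text{ is finite}\}=0\big\},\]
where $\varphi$ is a lower semicontinuous (lsc) submeasure. We may always assume that $\varphi\le1$. Such an ideal is \emph{non-pathological} if $\varphi$ can be chosen to be a supremum of measures.

We regard $G=\mc P(\om)$ as a compact Boolean ring, with $a+b=a\triangle b$ and $ab=a\cap b$, and use the same notation in every power set. The Haar probability measure on $G$ is $\lambda$. The Boolean subalgebra generated by $Q\sub G$ is $\mathrm{alg}(Q)$.

Let $f\colon G\to\mc P(W)$. For $w\in W$ put $f_w(a)=1$ if $w\in f(a)$, and $f_w(a)=0$ otherwise. The \emph{principal} functions $\de_i\colon G\to2$, $i\in\om$, are given by $\de_i(a)=1$ iff $i\in a$. The \emph{error sets} of $f$ are
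\[ E_f(a,b)=\big(f(a+b)+f(a)+f(b)\big)\cup\big(f(ab)+f(a)f(b)\big)\cup\big(W\setminus f(\om)\big).\]
So $f$ is a Boolean homomorphism on a subalgebra $B$ iff $E_f(a,b)=\emptyset$ for all $a,b\in B$.

A \emph{lifting} of a homomorphism $\Phi\colon G\to\mc P(Z)/\mc J$ is any map $H\colon G\to\mc P(Z)$ such that $\Phi(a)$ is the class of $H(a)$ for every $a$. Its error sets belong to $\mc J$. If $\Phi$ has a Baire measurable lifting, then it has a continuous one (see \cite[Section 1.3]{F00}).

\smallskip
The first result we quote is a standard consequence of the Balog--Szemer\'edi--Gowers theorem and Ruzsa's theorem. The argument goes back to Gowers \cite{Go} and Samorodnitsky \cite{Sam}.

\begin{fact}\label{bsg}
For every $\de>0$ there is $c>0$ with the following property. Let $V,R$ be finite vector spaces over $\mathbb F_2$, let $f\colon V\to R$, and let $A\sub V$. If $f(a+b)=f(a)+f(b)$ for at least $\de|V|^2$ pairs $(a,b)\in A\times V$, then there is a linear $g\colon V\to R$ such that $f+g$ is constant on a subset of $A$ of size at least $c|V|$.
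\end{fact}
\begin{proof}
All constants depend only on $\de$. Apply the Balog--Szemer\'edi--Gowers theorem \cite[Theorem 2.29]{TV} to the graphs of $f\rest A$ and of $f$. It gives subsets $A'$ and $B'$ of these graphs with $|A'|,|B'|\ge c_1|V|$ and $|A'+B'|\le C_1|V|$. By Ruzsa's triangle inequality, $|A'+A'|\le|A'+B'|^2/|B'|\le C_2|A'|$. By Ruzsa's theorem \cite{Ru}, $A'$ lies in a coset of a subspace $L\sub V\times R$ with $|L|\le C_3|A'|$.

The projection of $L$ to $V$ has at least $|A'|$ elements, so its kernel has at most $C_3$. Choose a linear $g$ with $(v,g(v))\in L$ for all $v$ in this projection. Then $f+g$ takes at most $C_3$ values on the projection of $A'$.
\end{proof}

\begin{fact}[Lov\'asz \cite{Lo}]\label{kneser}
Let $r,N\ge1$. If the $r$-element subsets of a set of size $2r+N-1$ are colored with $N$ colors, then two disjoint ones have the same color.
\end{fact}

A \emph{presentation} of an ideal $\mc J$ on $Z$ is a continuous map $p\colon P\to\mc P(Z)$, with $P$ Polish, such that $\mc J$ consists of the sets covered by finitely many members of $p[P]$. The next lemma is a variant of the usual stabilizer argument from \cite{F00}.

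\begin{lem}\label{uniform}
Let $p\colon P\to\mc P(Z)$ be a presentation of $\mc J$, and let $\Phi\colon G\to\mc P(Z)/\mc J$ be a homomorphism with a Baire measurable lifting. Then there are a continuous lifting $H$ of $\Phi$, a compact $K\sub P$, and $r\in\om$ such that every error set of $H$ is covered by $r$ members of $p[K]$.
\end{lem}
\begin{proof}
Fix a continuous lifting $\Theta$. The set of all $(a,b,\bar t)\in G^2\times\bigsqcup_{m\ge1}P^m$ with $E_\Theta(a,b)\sub\bigcup_lp(t_l)$ is closed and projects onto $G^2$. By the Jankov--von Neumann theorem it has a Baire measurable uniformization, which is continuous on a comeager set $O\sub G^2$.

There are a partition of $\om$ into finite intervals and a pair $(u,v)$ such that $O$ contains every pair which agrees with $(u,v)$ on infinitely many of the intervals. Let $N_0$ and $N_1$ be the unions of the even and of the odd intervals. Put $u_i=u\setminus N_i$ and $v_i=v\setminus N_i$. The pairs $(a+u_i,b+v_i)$, where $i<2$ and $a,b\sub N_i$, form a compact subset of $O$. Hence there are a compact $K\sub P$ and $r_0$ such that each of the sets $E_\Theta(a+u_i,b+v_i)$ is covered by $r_0$ members of $p[K]$.

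Let $Z_0=\Theta(N_0)$ and $Z_1=Z\setminus Z_0$. Then
\[ H(a)=\bigcup_{i<2}Z_i\cap\Theta(aN_i+u_i)\]
is a continuous lifting of $\Phi$. The set
\[ C=\bigcup_{i<2}Z_i\cap\big(\Theta(u_i)\cup\Theta(v_i)\cup(Z\setminus\Theta(N_i+u_i))\big)\]
belongs to $\mc J$. Enlarging $K$ and $r_0$, we may assume that it too is covered by $r_0$ members of $p[K]$.

Fix $a,b\in G$ and $i<2$. Let $B$ be the subalgebra of $\mc P(N_i)$ generated by $aN_i$ and $bN_i$. Suppose that $w\in Z_i\setminus C$ lies in none of the at most $256$ sets $E_\Theta(s+u_i,t+v_i)$, $s,t\in B$. For $s\in B$ put $\alpha(s)=\Theta_w(s+u_i)$ and $\beta(s)=\Theta_w(s+v_i)$. Then $\alpha(\emptyset)=\beta(\emptyset)=0$ and $\alpha(N_i)=1$. The sum $\alpha(s)+\beta(t)$ depends only on $s+t$, so $\alpha=\beta$ and $\alpha$ is additive. The product $\alpha(s)\beta(t)$ depends only on $st$, so it equals $\alpha(st)\alpha(N_i)=\alpha(st)$. Thus $w\notin E_H(a,b)$, and $r=513r_0$ works.
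\end{proof}

\section{Lists of homomorphisms}\label{lists}

In this section $W$ is always finite. A continuous $f\colon G\to\mc P(W)$ then depends on finitely many coordinates, so Fact \ref{bsg} applies to it, and the subsets of $G$ defined below are clopen. Continuous linear functionals on $G$ have the form $\la T,a\ra=|T\cap a|\bmod2$ with $T$ finite. It is essential that \textbf{no bound depends on $W$}.

We first show how multiplicativity turns linear maps into principal ones.

\begin{lem}\label{principal}
For all $M\ge1$ and $\de\in(0,1)$ there is $M'$ with the following property. Let $f,g\colon G\to\mc P(W)$ be continuous, with $g$ linear, and suppose that $f+g$ takes at most $M$ values on a clopen set $S$. Put
\[ S'=\Big\{a\in S:\lambda\big(\{d: d,ad\in S\text{ and }f(ad)=f(a)f(d)\}\big)\ge\de\Big\}.\]
If $\lambda(S')\ge\de$, then the set $\{f_w\rest S':w\in W\}$ has at most $M'$ elements which are not restrictions of principal functions.
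\end{lem}
\begin{proof}
Write $g_w=\la T_w,\cdot\ra$. Put $T^a_w=T_w\cap a$ if $f_w(a)=0$, and $T^a_w=T_w\setminus a$ if $f_w(a)=1$.

\begin{claim}
If $a\in S'$, then $|\{T^a_w:w\in W\}|\le M^2/\de$.
\end{claim}
Indeed, the coordinates of the linear map $L(d)=g(ad)+f(a)g(d)$ are the functionals $\la T^a_w,\cdot\ra$. For $d$ in a set of measure at least $\de$ we have $d,ad\in S$ and
\[ L(d)=(f+g)(ad)+f(a)\cdot(f+g)(d).\]
On this set $L$ takes at most $M^2$ values. Hence a fiber of $L$ has measure at least $\de/M^2$, and the range of $L$ has at most $M^2/\de$ elements. Its dual space has the same size, which proves the Claim.

\smallskip
We construct $w_1,w_2,\ldots\in W$ and finite subalgebras $B_0\sub B_1\sub\cdots$ of $G$, starting with $B_0=\{\emptyset,\om\}$. If possible, choose $w_j$ so that $|T_{w_j}+C|\ge2$ for all $C\in B_{j-1}$; otherwise stop. This condition says that
\[ \sum_{t\text{ an atom of }B_{j-1}}\min\big\{|t\cap T_{w_j}|,\,|t\setminus T_{w_j}|\big\}\ge2.\]
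So there are disjoint two-element sets $p_j,q_j$, each contained in an atom of $B_{j-1}$ and each split by $T_{w_j}$. Let $B_j$ be generated by $B_{j-1}$, $T_{w_j}$, and the four singletons in $p_j\cup q_j$. Notice that the sets $p_j\cup q_j$ are pairwise disjoint.

Call $j$ \emph{active} for $a$ if $p_j\sub a$ and $q_j\cap a=\emptyset$. In this case $T^a_{w_j}$ splits $p_j$ or $q_j$, while $T^a_{w_i}$ splits neither of them for $i<j$. By the Claim, an element of $S'$ has at most $M^2/\de$ active indices. The events ``$j$ is active'' are independent and have probability $1/16$. As $\lambda(S')\ge\de$, the construction stops after a number of steps bounded in terms of $M$ and $\de$. The last algebra $B$ therefore has bounded size, and for every $w$
\[ T_w=C_w+P_w,\quad\text{where } C_w\in B\text{ and }|P_w|\le1.\]

Define $g'$ by $g'_w=\la P_w,\cdot\ra$. The map $g+g'$ has at most $|B|$ distinct coordinates. So $\rho=f+g'$ takes at most $M_1=M2^{|B|}$ values on $S$, and there are at most $2^{M_1}$ distinct functions $\rho_w\rest S'$. Fix one of them, say $\varrho$, and consider those $w$ for which $\rho_w\rest S'=\varrho$. For these, $f_w=\varrho+\la P_w,\cdot\ra$ on $S'$.

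If $\varrho=0$, then each such $f_w\rest S'$ is principal or zero. Otherwise fix $a\in S'$ with $\varrho(a)=1$. If $P_w=\{i\}$, then $f_w(a)\ne\de_i(a)$, which means that $P^a_w=P_w$. This equality is trivial if $P_w=\emptyset$. The Claim, applied to $g'$ and $M_1$, leaves at most $M_1^2/\de$ possibilities for $P_w$. Thus $M'=2^{M_1}M_1^2/\de$ works.
\end{proof}

Next, in the spirit of the linearity test of \cite{BLR}, we examine a finite set by adding random elements to it.

\begin{lem}\label{random}
For all $k\in\om$ and $\gamma\in(0,1)$ there is $M\in\om$ with the following property. For every continuous $f\colon G\to\mc P(W)$ there are a family $\mc S$ of clopen subsets of $G$ and a set $V\sub W$, both of size at most $M$, such that:
\begin{itemize}
\item[(a)] for $S\in\mc S$ and $w\in W$, the function $f_w$ agrees on $S$ either with a principal function or with some $f_v$, $v\in V$;
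\item[(b)] for every $Q\sub G$ with $|Q|\le k$, the following holds for all $(b,d,e)\in G^3$ outside a set of measure at most $\gamma$: if $f$ is a homomorphism on $\mathrm{alg}(Q\cup\{b,d,e\})$, then $Q\sub S$ for some $S\in\mc S$.
\end{itemize}
\end{lem}
\begin{proof}
Let $c\le1$ be given by Fact \ref{bsg} for $\gamma/2$. Apply this fact repeatedly, each time to the part of $G$ not yet covered. We get disjoint clopen sets $A_1,\dots,A_m$, where $m\le1/c$, and continuous linear maps $g_i$, such that $f+g_i$ has a constant value $r_i$ on $A_i$ and the event
\begin{itemize}
\item[(0)] $b\notin\bigcup_iA_i$ and $f(b+d)=f(b)+f(d)$
\end{itemize}
has probability at most $\gamma/2$. Put $\de=c\gamma/(6k+10)$ and
\[ S_i=\Big\{a:\lambda\big(\{b\in A_i:f(a+b)=f(a)+f(b)\}\big)\ge\de\Big\}.\]
If $a\in S_i$, then $f+g_i$ takes the value $(f+g_i)(a)+r_i$ on a set of measure at least $\de$. So $f+g_i$ takes at most $1/\de$ values on $S_i$. Define $S_i'$ as in Lemma \ref{principal}, and let $\mc S$ consist of those $S'_i$ which have measure at least $\de$. By that lemma, (a) holds with a set $V$ whose size is bounded in terms of $k$ and $\gamma$.

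For (b), write $Q'=Q\cup\{e\}$ and consider the events that for some $i$:
\begin{itemize}
\item[(1)] $b\in A_i$, $f(a+b)=f(a)+f(b)$, and $a\notin S_i$, for some $a$ in $Q'\cup\{d\}\cup\{a'd:a'\in Q'\}$;
\item[(2)] $a,d,ad\in S_i$, $f(ad)=f(a)f(d)$, and $a\notin S_i'$, for some $a\in Q'$;
\item[(3)] $e\in S_i'$ and $\lambda(S_i')<\de$.
\end{itemize}
Integrating first over $b$, $d$, and $e$ respectively, we bound their probabilities by $(2k+3)m\de$, $(k+1)m\de$, and $m\de$. So the union of (0)--(3) has probability at most $\gamma$.

Suppose that none of these events occurs and that $f$ is a homomorphism on $\mathrm{alg}(Q\cup\{b,d,e\})$. By (0), $b\in A_i$ for some $i$. By (1) and (2), $Q'\sub S_i'$. By (3), $S_i'\in\mc S$.
\end{proof}

It remains to deal with the exceptional coordinates in $V$. For this we use Kneser graphs, much as K\v{r}\'i\v{z} \cite{Kr} did for sets of recurrence. We have to treat infinitely many maps at once.

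\begin{thm}\label{list}
There are positive integers $\ell_n$, $n\in\om$, and a nondecreasing $F\colon\om\to\om\setminus\{0\}$ with the following property. Let $W_n$ be finite sets and let $f_n\colon G\to\mc P(W_n)$ be continuous. Then there are sets $\mc H_n\sub\om^{W_n}$ with $|\mc H_n|\le\ell_n$ such that for every $k$ and every $Q\sub G$ with $|Q|\le k$ there is $R\sub G^2$ with $|R|\le F(k)$ satisfying, for all $n$:
\begin{center}
if $E_{f_n}(b,c)=\emptyset$ for all $(b,c)\in R$, then there is $h\in\mc H_n$\\ such that $f_n(a)=h^{-1}[a]$ for all $a\in Q$.
\end{center}
\end{thm}
\begin{proof}
Apply Lemma \ref{random} to $f_n$ with $k=n$ and $\gamma=2^{-n-2}$, obtaining $M_n$, $\mc S_n$, and $V_n$. For $S\in\mc S_n$ fix a map $\tau_{n,S}\colon W_n\to\om\sqcup V_n$ witnessing (a). That is, on $S$ the function $(f_n)_w$ equals $\de_i$ if $\tau_{n,S}(w)=i\in\om$, and equals $(f_n)_v$ if $\tau_{n,S}(w)=v\in V_n$.

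The coloring $c_n(a)=(f_j(a)\cap V_j)_{j\le n}$ takes at most $N_n=2^{M_0+\dots+M_n}$ values. For large $r$ it depends only on the first $2r+N_n-1$ coordinates. Apply Fact \ref{kneser} to these coordinates, and add all the other integers to one of the two sets obtained. This gives disjoint $u_n,u_n'\in G$ with
\[ c_n(u_n)=c_n(u_n')\quad\text{and}\quad|\om\setminus(u_n\cup u_n')|<N_n.\]
Put
\[ D_n=\{0,\dots,n\}\cup\bigcup_{j\le n}\big(\om\setminus(u_j\cup u_j')\big).\]
Let $\mc H_n$ consist of the maps $\sigma\circ\tau_{n,S}$, where $S\in\mc S_n$ and $\sigma\colon V_n\to D_n$ is extended by the identity on $\om$. If $f_n$ is a homomorphism on all of $G$, then by continuity it is induced by a map $W_n\to\om$, and we add this map to $\mc H_n$. Then $|\mc H_n|\le M_n|D_n|^{M_n}+1$, which is bounded in terms of $n$ alone.

Now let $|Q|\le k$. Let $B$ be the algebra generated by $Q$ and the following elements:
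\begin{itemize}
\item a triple $b,d,e$ which avoids the exceptional sets of Lemma \ref{random}(b) for all $n\ge k$ (their total measure is at most $1/2$);
\item the sets $u_{n(t)},u'_{n(t)}$ for every atom $t$ of $\mathrm{alg}(Q)$ which misses $D_0$, where $n(t)$ is the largest $n$ with $t\cap D_n=\emptyset$;
\item for every $n<k$ such that $f_n$ is not a homomorphism, a pair at which $f_n$ has a nonempty error set.
\end{itemize}
There are at most $3k+3+2^{k+1}$ generators, so the size of $R=B^2$ is bounded in terms of $k$ alone.

Suppose that $f_n$ is a homomorphism on $B$. If $n<k$, then it is a homomorphism on $G$ and we are done. If $n\ge k$, then $Q\sub S$ for some $S\in\mc S_n$. Fix $v\in V_n$. The homomorphism $(f_n)_v\rest B$ takes the value $1$ on exactly one atom $t$ of $\mathrm{alg}(Q)$.

We claim that $t$ meets $D_n$. Otherwise $j=n(t)\ge n$ and $t\sub u_j\cup u_j'$. Since $c_j(u_j)=c_j(u_j')$, the function $(f_n)_v$ takes the same value at the disjoint sets $u_j,u_j'\in B$. This value must be $0$, so $(f_n)_v(t)=0$, a contradiction.

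Choose $\sigma(v)\in t\cap D_n$. Then $(f_n)_v=\de_{\sigma(v)}$ on $Q$. Doing this for all $v\in V_n$, we obtain the required $h=\sigma\circ\tau_{n,S}$.
\end{proof}

\section{Correction of maps on a forest}\label{forest}

Fix $(\ell_n)$ and $F$ from Theorem \ref{list}. Partition $\om$ into consecutive intervals $I_n$ with $|I_n|=\ell_n$. Fix an injection $y\mapsto\#y$ from the hereditarily finite sets into $\om$, and put $L(y)=\ell_0+\dots+\ell_{\#y}$.

We define a finitely branching forest. Its roots are the sequences $(n)$, $n\in\om$, which we identify with integers. A node $y=(n,\xi_1,\dots,\xi_j)$ is a leaf if $j=n$. If $j<n$, then its immediate successors are the sequences $y^\frown\xi$, where $\xi$ is any set of binary strings of length $L(y)$.

Let $Z$ be the set of leaves, and let $\pi\colon Z\to\om$ send a leaf to its root. \textbf{All our extensions live on $Z$, and the finite-to-one surjection $\pi$ is the reduction in all cases.}

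We write $[y]$ for the finite set of leaves extending $y$. For a set $A$ of nodes, $[A]=\bigcup_{y\in A}[y]$, and $A^+$ is the set of immediate successors of elements of $A$. The \emph{shadow} of $C\sub Z$ on an antichain $Y$ is
\[ \sh_Y(C)=\{y\in Y:[y]\cap C\ne\emptyset\}.\]
A finite set $x\sub2^\om$ selects a successor of every node $y$ which is not a leaf:
\[ \sigma_x(y)=y^\frown\{z\rest L(y):z\in x\}.\]
Put $A_x=\sigma_x^{-1}[A]$. Roughly speaking, we will declare $A$ small if $A_x$ is small for all $x$ containing a given real. The sets of nodes missing a given real then play the role of the generators of Solecki's ideal \cite{So00}.

\begin{prop}\label{correct}
Let $Y$ be an antichain containing no leaves, and let $H\colon G\to\mc P(Z)$ be continuous. There are $h\colon Z\to\om$ and $\theta\colon G\to2^\om$ with the following property. Let $a\in G$ and
\[ A=\sh_{Y^+}\big(H(a)\triangle h^{-1}[a]\big).\]
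If $\theta(a)\in x\sub2^\om$ and $|x|\le k$, then $A_x$ is covered by $F(k)$ sets of the form $\sh_Y(E_H(b,c))$.
\end{prop}
\begin{proof}
Put $W_{\#y}=[y]$ for $y\in Y$, and $W_n=\emptyset$ for all other $n$. Apply Theorem \ref{list} to the maps $f_n(a)=H(a)\cap W_n$. Adding or repeating entries, enumerate $\mc H_n$ as $\{h_i:i\in I_n\}$. For $i\in I_n$ put
\[ \theta(a)(i)=1\iff f_n(a)=h_i^{-1}[a].\]
Then $\theta$ is continuous, so $\theta[G]$ is compact.

Consider $y^\frown\xi\in Y^+$. Let $\xi'$ consist of those strings in $\xi$ which are initial segments of elements of $\theta[G]$. Call the node \emph{good} if there is $i\in I_{\#y}$ such that $s(i)=1$ for all $s\in\xi'$. In this case take the least such $i$, and let $h$ agree with $h_i$ on $[y^\frown\xi]$. Put $h=0$ everywhere else.

Fix $a$ and $x$ as in the statement. For $z\in x$ choose $a_z\in G$ so that $\theta(a_z)$ is a point of $\theta[G]$ nearest to $z$ in the usual ultrametric. Thus every initial segment of $z$ which extends to an element of $\theta[G]$ is an initial segment of $\theta(a_z)$. Let $R$ be given by Theorem \ref{list} for $Q=\{a_z:z\in x\}$.

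Suppose that $y\in Y$ lies in none of the sets $\sh_Y(E_H(b,c))$, $(b,c)\in R$. Write $\sigma_x(y)=y^\frown\xi$. By the choice of $R$ there is $i\in I_{\#y}$ with $\theta(a_z)(i)=1$ for all $z\in x$. Every string in $\xi'$ is an initial segment of some $\theta(a_z)$, so $\sigma_x(y)$ is good. Moreover $\theta(a)\rest L(y)\in\xi'$. So the index $i'$ used at this node satisfies $\theta(a)(i')=1$, and $h^{-1}[a]$ agrees with $H(a)$ on $[\sigma_x(y)]$. Hence $y\notin A_x$.
\end{proof}

The sets $[y]$ are much larger than the branching of the forest at $y$. This is why the lengths of the lists had to be independent of $W_n$.

\section{Extensions of analytic P-ideals}\label{Pideals}

We begin with a statement about submeasures. It says that every submeasure extends to one for which approximate homomorphisms are close to homomorphisms. The modulus does not depend on the submeasure.

\begin{prop}\label{ulam}
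For every lsc submeasure $\varphi\le1$ on $\om$ there is an lsc submeasure $\psi$ on $Z$ with the following properties.
\begin{itemize}
\item[(i)] $\psi(\pi^{-1}[A])=\varphi(A)$ for all $A\sub\om$.
\item[(ii)] Let $j\ge1$, let $M\sub\om\setminus j$ be finite, and let $H\colon G\to\mc P(Z)$ be continuous. If
\[ \psi\big(E_H(b,c)\cap\pi^{-1}[M]\big)<\frac1{jF(j)}\quad\text{for all }b,c\in G,\]
then there is $h\colon Z\to\om$ such that
\[ \psi\big((H(a)\triangle h^{-1}[a])\cap\pi^{-1}[M]\big)\le\frac2j\quad\text{for all }a\in G.\]
\end{itemize}
\end{prop}
\begin{proof}
Let $Y_j$ be the antichain consisting of the roots $n<j$ and of the nodes $(n,\xi_1,\dots,\xi_{n-j})$ with $n\ge j$. Thus $Y_0=Z$. For $j\ge1$ let $q_j\colon Y_{j-1}\to Y_j$ be the natural projection. Let $\sigma^j_x\colon Y_j\to Y_{j-1}$ fix the roots $n<j$ and agree with $\sigma_x$ elsewhere. It is a right inverse of $q_j$.

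Suppose that $\psi_j\le1$ is a submeasure on the finite subsets of $Y_j$, where $j\ge1$. For finite $A\sub Y_{j-1}$ and $s\sub2^\om$ with $|s|\le j$, put
\[ \psi_{j,s}(A)=\begin{cases}\psi_j(q_j[A])&\text{if }s=\emptyset,\\[2pt]
\sup\big\{\psi_j\big((\sigma^j_x)^{-1}[A]\big):s\sub x\sub2^\om,\ |x|\le j\big\}&\text{otherwise,}\end{cases}\]
and
\begin{equation}\label{rec}
\psi_{j-1}(A)=\inf\Big\{\frac{|s|}j+\psi_{j,s}(A):s\sub2^\om,\ |s|\le j\Big\}.
\end{equation}
Each $\psi_{j,s}$ is a submeasure, and $\psi_{j,t}\le\psi_{j,s}$ when $s\sub t$. Clearly $\psi_{j-1}$ is monotone, vanishes at $\emptyset$, and is at most $1$. It is also subadditive. Indeed, given $s$ for one set and $t$ for another, use $s\cup t$ for their union if $|s|+|t|\le j$; otherwise $|s|/j+|t|/j>1$. Directly from \eqref{rec} we have
\begin{itemize}
\item[(a)] $\psi_{j-1}(q_j^{-1}[B])=\psi_j(B)$ for finite $B\sub Y_j$;
\item[(b)] if $\psi_{j-1}(A)<1/j$, then $\psi_{j-1}(A)=\psi_j(q_j[A])$.
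\end{itemize}

To start the recursion, restrict the forest to the roots $n<N$. All the maps above preserve roots. For $j\ge N$ the restricted $Y_j$ is just $N$, and we put $\psi_j=\varphi$ there. Then we define $\psi_{N-1},\dots,\psi_0$ by \eqref{rec}. The result does not depend on $N$: for $j\ge N$ the restricted maps $q_j$ and $\sigma_x^j$ are identities, and \eqref{rec} gives $\psi_{j-1}=\psi_j$. So all $\psi_j$ are defined on all finite sets and satisfy \eqref{rec}. Put
\[ \psi(C)=\sup\{\psi_0(C'):C'\sub C\text{ is finite}\}.\]
This is an lsc submeasure on $Z$. Iterating (a) and (b), we get
\begin{itemize}
\item[(a$'$)] $\psi([B])=\psi_j(B)$ for finite $B\sub Y_j$;
\item[(b$'$)] if $C\sub Z$ is finite and $\psi(C)<1/j$, then $\psi_j(\sh_{Y_j}(C))=\psi(C)$.
\end{itemize}

(i): For finite $A$ use (a$'$) with $j>\max A$. The general case follows by lower semicontinuity.

(ii): Let $Y$ be the set of nodes in $Y_j$ whose root is in $M$. It contains no leaves, $Y^+\sub Y_{j-1}$, and $[Y^+]=\pi^{-1}[M]$. Take $h$ and $\theta$ from Proposition \ref{correct}, fix $a$, and let $A$ be as in that proposition. By (b$'$),
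\[ \psi_j\big(\sh_Y(E_H(b,c))\big)<\frac1{jF(j)}\quad\text{for all }b,c.\]
Hence $\psi_j(A_x)\le1/j$ whenever $\theta(a)\in x$ and $|x|\le j$. Using $s=\{\theta(a)\}$ in \eqref{rec}, we obtain $\psi([A])=\psi_{j-1}(A)\le2/j$. Finally, $(H(a)\triangle h^{-1}[a])\cap\pi^{-1}[M]\sub[A]$.
\end{proof}

\begin{thm}\label{mainP}
For every analytic P-ideal $\mc I$ there is an analytic P-ideal $\mc J$ with the Radon--Nikodym property such that $\mc I\le_{\mathrm{RB}}\mc J$.
\end{thm}
\begin{proof}
Write $\mc I=\Exh(\varphi)$ with $\varphi\le1$. Take $\psi$ from Proposition \ref{ulam} and put $\mc J=\Exh(\psi)$. By (i), $A\in\mc I$ iff $\pi^{-1}[A]\in\mc J$. In particular $\mc J$ is proper.

Let $\Phi\colon G\to\mc P(Z)/\mc J$ be a homomorphism with a Baire measurable lifting. The set
\[ P=\big\{(C,\beta)\in\mc P(Z)\times\om^\om:\psi(C\setminus\pi^{-1}[\beta(i)])\le2^{-i}\text{ for all }i\big\}\]
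is closed, and the first projection is a presentation of $\mc J$. (As usual, an integer is the set of its predecessors.) On a compact subset of $P$ each $\beta(i)$ is bounded. So Lemma \ref{uniform} gives a continuous lifting $H$ with
\[ \lim_{n\to\infty}\ \sup_{b,c\in G}\psi\big(E_H(b,c)\setminus\pi^{-1}[n]\big)=0.\]
Choose $n_0<n_1<\cdots$ so that $n_i\ge2^i$ and the supremum for $n=n_i$ is less than $1/(2^iF(2^i))$. Apply (ii) with $j=2^i$ and $M_i=[n_i,n_{i+1})$, obtaining $h_i$. Let $h$ agree with $h_i$ on $\pi^{-1}[M_i]$ and be $0$ on $\pi^{-1}[n_0]$. Lsc submeasures are countably subadditive, so for all $a$ and $i$
\[ \psi\big((H(a)\triangle h^{-1}[a])\setminus\pi^{-1}[n_i]\big)\le\sum_{l\ge i}2^{1-l}.\]
Therefore $a\mapsto h^{-1}[a]$ is a lifting of $\Phi$.
\end{proof}

\section{Extensions of $F_\sigma$, Borel, and analytic ideals}\label{analytic}

\begin{thm}\label{mainA}
Let $\Gamma$ be the class of $F_\sigma$, of Borel, or of analytic ideals. For every $\mc I\in\Gamma$ there is $\mc J\in\Gamma$ with the Radon--Nikodym property such that $\mc I\le_{\mathrm{RB}}\mc J$.
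\end{thm}
\begin{proof}
Let $U_j$ be the antichain of all nodes $(n,\xi_1,\dots,\xi_j)$. Then $U_0=\om$, $U_j^+=U_{j+1}$, and $U_j\cap Z$ is finite. For a nonempty compact $\mc K\sub\mc P(U_j)$ and $r\ge1$, let $\mc D(\mc K,r)$ be the family of those $A\sub U_{j+1}$ for which there is $z\in2^\om$ such that
\begin{center}
for all $k$ and all $x\ni z$ with $|x|\le k$,\\ the set $A_x$ is covered by $rF(k)$ members of $\mc K$.
\end{center}
Since $(B^+)_x=B\setminus Z$, we have
\begin{equation}\label{plus}
\{B^+:B\in\mc K\}\sub\mc D(\mc K,1).
\end{equation}
For fixed $z_2,\dots,z_k$, the set $A_{\{z,z_2,\dots,z_k\}}$ depends continuously on $(A,z)$. Also, the relation ``$B$ is covered by $m$ members of $\mc K$'' is closed in $(B,\mc K)$, where compact sets carry the Vietoris topology. As $2^\om$ is compact, the relation $A\in\mc D(\mc K,r)$ is closed in $(A,\mc K)$. In particular $\mc D(\mc K,r)$ is compact.

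\smallskip
We construct ideals $\mc J_j\in\Gamma$ on $U_j$, with presentations $p_j\colon P_j\to\mc P(U_j)$, such that $\mc J_0=\mc I$ and
\begin{itemize}
\item[(a)] $B\in\mc J_j$ iff $B^+\in\mc J_{j+1}$;
\item[(b)] for every nonempty compact $K\sub P_j$ and $r\ge1$ there is a compact $K'\sub P_{j+1}$ with $\mc D(p_j[K],r)\sub p_{j+1}[K']$.
\end{itemize}
In the $F_\sigma$ case we also require that $P_j$ is a topological sum of countably many compact spaces. A suitable $p_0$ clearly exists.

Given $p_j$, let $\mc J'$ consist of the sets covered by finitely many members of the families $\mc D(p_j[K],r)$. We check that $\mc J'$ satisfies (a). If $B\in\mc J_j$, then $B^+\in\mc J'$ by \eqref{plus}; in particular $\mc J'$ contains all finite sets. Conversely, suppose that $B^+\sub A^1\cup\dots\cup A^k$, where each $A^i$ belongs to one of these families, as witnessed by $z_i$. For $x=\{z_1,\dots,z_k\}$ we get
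\[ B\setminus Z=(B^+)_x\sub A^1_x\cup\dots\cup A^k_x\in\mc J_j,\]
so $B\in\mc J_j$. Now we distinguish the three cases.

\emph{Analytic ideals.} Let $\mc J_{j+1}=\mc J'$. Let $P_{j+1}$ be the set of all triples $(r,K,A)$ with $A\in\mc D(p_j[K],r)$, and put $p_{j+1}(r,K,A)=A$. By the first paragraph, $P_{j+1}$ is a closed subset of a Polish space, and (b) holds.

\emph{$F_\sigma$ ideals.} Choose compact sets $K_m\sub P_j$ such that every compact subset of $P_j$ lies in one of them. Let $P_{j+1}$ be the topological sum of the compact spaces $\mc D(p_j[K_m],r)$, with the natural map $p_{j+1}$. Then (b) holds and $\mc J_{j+1}=\mc J'$ is $F_\sigma$.

\emph{Borel ideals.} The family
\[ \mc N=\big\{A\sub U_{j+1}:\{y\in U_j:\{y\}^+\sub A\}\notin\mc J_j\big\}\]
is Borel and closed under supersets. The analytic ideal $\mc J'$ is disjoint from it. The property ``no finite union of members of $\mc A$ is in $\mc N$'' is $\mathbf\Pi^1_1$ on $\mathbf\Sigma^1_1$. By the first reflection theorem \cite[35.10]{Ke}, every analytic family with this property is contained in a Borel one. Starting from $\mc J'$, alternately pass to such a Borel family and to the ideal it generates. The union of the resulting chain is a Borel ideal $\mc J_{j+1}\supseteq\mc J'$ disjoint from $\mc N$, so (a) holds. Define $P_{j+1}$ as in the analytic case, and add to it a clopen copy of $\om^\om$ mapped continuously onto $\mc J_{j+1}$.

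\smallskip
Write $\sh_j=\sh_{U_j}$ and put
\[ \mc J=\{C\sub Z:\sh_j(C)\in\mc J_j\text{ for some }j\}.\]
Since $\sh_{j+1}(C)\sub\sh_j(C)^+$, this is an increasing union of ideals. The maps $\sh_j$ are continuous, so $\mc J\in\Gamma$. For $B\sub\om$, the set $\sh_j(\pi^{-1}[B])$ is obtained from $B$ by applying $^+$ $j$ times. By (a), $B\in\mc I$ iff $\pi^{-1}[B]\in\mc J$.

Let $\Phi\colon G\to\mc P(Z)/\mc J$ be a homomorphism with a Baire measurable lifting. The map sending $t\in P_j$ to $[p_j(t)]$ is a presentation of $\mc J$ on $\bigsqcup_jP_j$. Take a lifting $H$ from Lemma \ref{uniform}. A compact subset of $\bigsqcup_jP_j$ meets only finitely many summands. So by \eqref{plus} and (b) there are $j$, a compact $K\sub P_j$, and $r$ such that every $\sh_j(E_H(b,c))$ is covered by $r$ members of $p_j[K]$.

Apply Proposition \ref{correct} to $Y=U_j\setminus Z$. It gives $h$ such that
\[ \sh_{j+1}\big(H(a)\triangle h^{-1}[a]\big)\in\mc D(p_j[K],r)\sub\mc J_{j+1}\quad\text{for all }a,\]
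with witness $z=\theta(a)$. Thus $a\mapsto h^{-1}[a]$ is a lifting of $\Phi$.
\end{proof}

\section{Liftings and representability in Banach spaces}\label{banach}

We apply the theorems to a classical example (compare \cite{Ma}).

\begin{exa}\label{mazur}
For $n\ge1$ let $K_n$ be the set of $n$-element subsets of $2n$, and identify $\om$ with $\bigcup_nK_n$. For $i<2n$ put $B_{n,i}=\{t\in K_n:i\notin t\}$. Let $\nu_n(A)$ be the least number of sets $B_{n,i}$ needed to cover $A\cap K_n$. Since $\nu_n(K_n)=n+1$, the families
\[ \mc I_0=\{A:\nu_n(A)/n\to0\}\quad\text{and}\quad\mc I_1=\{A:\textstyle\sup_n\nu_n(A)<\infty\}\]
are proper ideals. The first is an analytic P-ideal and the second is $F_\sigma$. Both contain all sets of the form $\bigcup_nB_{n,i_n}$.
\end{exa}

\begin{cor}\label{nonrep}
There is an analytic P-ideal $\mc J$ with the Radon--Nikodym property such that, for every sequence $(x_n)$ in a Banach space, if $\sum_{n\in A}x_n$ converges unconditionally for all $A\in\mc J$, then so does $\sum_nx_n$. In particular, no restriction of $\mc J$ to a set outside $\mc J$ is Banach-representable. There is also an $F_\sigma$ ideal with these properties.
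\end{cor}
\begin{proof}
Let $\mc J$ be the ideal on $Z$ obtained from $\mc I_0$ by Theorem \ref{mainP}, or from $\mc I_1$ by Theorem \ref{mainA}. Suppose that some sequence violates the conclusion. By the characterization of Banach-representability in \cite{BFP}, we have $\mc J\sub\Exh(\chi)$ and $Z\notin\Exh(\chi)$ for an lsc submeasure $\chi$ which is a supremum of measures. So there are $\eps>0$, pairwise disjoint finite sets $M_k$, and measures $\mu_k\le\chi$ with
\[ \sum_{n\in M_k}\mu_k(\pi^{-1}[K_n])>\eps.\]
Every point of $K_n$ lies in half of the sets $B_{n,i}$. Hence for $n\in M_k$ we can choose $i_n$ with $\mu_k(\pi^{-1}[B_{n,i_n}])\ge\mu_k(\pi^{-1}[K_n])/2$. Choose the other $i_n$ arbitrarily. The set $\pi^{-1}[\bigcup_nB_{n,i_n}]$ belongs to $\mc J$. But it contains infinitely many disjoint sets on which $\chi>\eps/2$, a contradiction.

A representation of a restriction of $\mc J$, extended by zeros, would contradict what we have just proved.
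\end{proof}

The pathology can in fact be as large as possible. Recall that $\mc I$ is \emph{Kat\v{e}tov--Blass below} $\mc J$ if some finite-to-one map pulls all members of $\mc I$ back to members of $\mc J$. Sakai \cite{Sak} proved that there is a largest analytic P-ideal in this order. Applying Theorem \ref{mainP} to it, we obtain the following.

\begin{cor}
There is an analytic P-ideal with the Radon--Nikodym property which is Kat\v{e}tov--Blass above all analytic P-ideals.
\end{cor}

Finally, $A\mapsto\pi^{-1}[A]$ induces an embedding $e\colon\mc P(\om)/\mc I\to\mc P(Z)/\mc J$. If a homomorphism $\Phi$ into $\mc P(\om)/\mc I$ has a continuous lifting, then so does $e\circ\Phi$. Hence $e\circ\Phi$ is induced by a map even when $\Phi$ is not. Taking for $\mc I$ Farah's counterexample, we see that the Radon--Nikodym property is not inherited downwards in the Rudin--Blass order, even among analytic P-ideals.

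\section{Some related questions}\label{questions}

\textbf{A hereditary converse.} Non-pathology passes to restrictions and to Rudin--Blass predecessors. Our examples do not rule out the following weaker converse of Farah's theorem.

\begin{que}
Let $\mc J$ be an analytic P-ideal such that every ideal Rudin--Blass reducible to a restriction of $\mc J$ has the Radon--Nikodym property. Is $\mc J$ Banach-representable?
\end{que}

\textbf{Other classes of ideals.} The construction of Section \ref{Pideals} is not designed to preserve $F_\sigma$ ideals. The one of Section \ref{analytic} is not designed to preserve P-ideals, and its reflection step gives no bound on the Borel rank.

\begin{que}
Does the main result hold for the class of $F_\sigma$ P-ideals? Does it hold for the class of $F_{\sigma\de}$ ideals?
\end{que}

\textbf{The modulus of stability.} The function $F$ given by our proof is triply exponential.

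\begin{que}
Does every lsc submeasure have an extension as in Proposition \ref{ulam} for which the distance to a homomorphism is at most a constant multiple of the size of the errors?
\end{que}

\end{document}
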